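\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{tw}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{twA}{Theorem A}
\newtheorem*{twB}{Theorem B}
\theoremstyle{definition}
\newtheorem{de}[lem]{Definition}

\newcommand{\rem}{\noindent{\bf Remark. }}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[The Cartan--Hadamard theorem for weak systolicity]{A short proof of the Cartan--Hadamard theorem for weakly systolic complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Osajda's theorem that the universal cover of a simplicial complex with the $SD_2^{\ast}$ property is weakly systolic, and hence contractible. Among the smallest disc diagrams for a loop we choose one minimizing the sum of distances to a base vertex. A maximum principle shows that this disc itself satisfies the two conditions defining weak systolicity at that vertex. The proof needs neither an inductive construction of the cover nor the Gauss--Bonnet formula.
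\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Weakly systolic complexes were introduced by Osajda \cite{Osa} as a form of simplicial nonpositive curvature that covers both systolic groups and CAT($-1$) cubical groups. They are defined by two global conditions, (V) and (E), which describe how a combinatorial sphere is attached to the ball inside it. The theory rests on the fact that, for simply connected complexes, these conditions follow from a local one, called $SD_2^{\ast}$. The purpose of this paper is to give a simpler proof of that fact.

\subsection{Main results}
We prove the following statement, which is \cite[Theorem B and Theorem 4.5]{Osa}. We make no assumption of local finiteness or finite dimension, and we allow full $4$--cycles.

\begin{twA}[Theorem~\ref{logl} in the text]
The universal cover of a connected simplicial complex with the $SD_2^{\ast}$ property is weakly systolic and contractible.
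\end{twA}

Conditions (V) and (E) make sense for any connected complex with a base vertex, in particular for a triangulated disc with its own metric. We obtain Theorem A by verifying them in discs.

\begin{twB}[Lemmas~\ref{exist} and~\ref{max} in the text]
In a complex with the $SD_2^{\ast}$ property, every null-homotopic loop with a chosen base vertex has a disc diagram whose disc satisfies {\rm(V)} and {\rm(E)} at that vertex.
\end{twB}

The proof has two steps. First, we minimize the number of vertices of a diagram, and then the sum of their distances to the base vertex. This excludes interior vertices of degree less than five, and one configuration around a vertex of degree five. Second, in a smallest disc that has these properties but violates (V) or (E), the distance to the base vertex has no interior maximum. The excluded configuration then appears directly below the farthest vertex.

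\subsection{Earlier work}
The proof in \cite{Osa} builds the universal cover sphere by sphere, following Januszkiewicz and \'Swi\k{a}tkowski \cite{JS}. It defines the new vertices as equivalence classes and carries three hypotheses through the induction. The same scheme is used for other classes of complexes in \cite{BCC,CCHO,CCG}.

Closest to our argument is the proof of Chepoi and Osajda \cite[Theorem 3.1]{CO}, given under the additional assumption that there are no full $4$--cycles. Extending the method of Chepoi \cite{Che}, they show that a cycle of length other than five has a minimal diagram with all interior degrees at least six. From this they derive weak modularity of the $1$--skeleton, then convexity of balls, and then weak systolicity. The removal of vertices of small degree and the edge flip in our Lemma~\ref{exist} come from their proof. However, a flip lowers the degrees of two vertices, so eliminating degree five requires control of the neighboring degrees. We do not eliminate degree five. We flip only towards the base vertex, and such a flip is an improvement whatever it does to the degrees.

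Contractibility is also known for the larger class of simply connected $7$--located locally $5$--large complexes, by Goldman and Przytycki \cite{GP}. Their proof uses the analysis of pairs of adjacent wheels by Hoda and Laz\u{a}r \cite{HL}, and the Gauss--Bonnet formula with a redistribution of curvature. Like them, we pass to a smallest subdisc bounded by geodesics. Our maximum principle is an analogue of the absence of cut locus in nonpositively curved plane tessellations \cite{BP}.

What is new here is the choice of the diagram, together with the observation that this choice makes the maximum principle sufficient. No curvature is counted, no pairs of wheels are examined, and the hypothesis on $5$--wheels is applied once. The only outside results we use are standard facts of topology.

\section{Preliminaries}

\subsection{Simplicial complexes}
We write $\la x_0,\ldots,x_k\ra$ for the simplex with vertices $x_0,\ldots,x_k$, and $xy$ for an edge. A complex is \emph{flag} if each finite set of pairwise adjacent vertices spans a simplex. A subcomplex is \emph{full} if it contains every simplex whose vertices it contains. Distances and geodesics are taken in the $1$--skeleton, with edges of length one.

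Two vertices are \emph{near} if they are equal or adjacent. Simplicial maps are allowed to collapse simplices. Thus a map of vertex sets into a flag complex is simplicial exactly when it sends adjacent vertices to near ones.

\subsection{Disc diagrams}
A \emph{disc} is a finite simplicial complex homeomorphic to the closed $2$--disc. The link of an interior vertex is a cycle, whose length is the \emph{degree} of the vertex. Every embedded cycle in a disc $D$ bounds a subdisc. The interior vertices of this subdisc are interior in $D$ and have the same links there.

A \emph{loop} in a complex $X$ is a simplicial map $\gamma\colon C\to X$, where $C$ is a triangulated circle. A \emph{diagram} for $\gamma$ is a disc $D$ with $\partial D=C$, together with a simplicial map $\varphi\colon D\to X$ extending $\gamma$.

Every null-homotopic loop has a diagram. This follows by applying the relative simplicial approximation theorem \cite{Zee} to the cone over $C$. That theorem says that if a continuous map between finite complexes is simplicial on a subcomplex $M$, then it is homotopic relative to $M$ to a map that is simplicial on a subdivision leaving $M$ unchanged.

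\section{Weak systolicity}

Let $K$ be a connected complex with a base vertex $v$. The \emph{height} of a vertex $x$ is $h(x)=d_K(v,x)$. A neighbor of $x$ is its \emph{parent}, \emph{sibling} or \emph{child} if its height is $h(x)-1$, $h(x)$ or $h(x)+1$, respectively. Every vertex other than $v$ has a parent.

\begin{de}[Weakly systolic]\label{ws}
Consider the following conditions on $(K,v)$.
\begin{itemize}
\item[(V)] If $a\neq b$ are parents of a vertex $x$, then $\la a,x,b\ra$ is a triangle of $K$.
\item[(E)] If $a,b$ are siblings, then $K$ has a triangle $\la a,b,t\ra$ with $h(t)=h(a)-1$.
\end{itemize}
A connected complex is \emph{weakly systolic} if it is flag and satisfies (V) and (E) at every base vertex.
\end{de}

A \emph{cap} is a path $(a,x,b)$ as in (V), or an edge $ab$ as in (E). In both cases its \emph{ends} $a,b$ are distinct and have equal heights. A cap for which the required triangle is missing is a \emph{defect}.
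\medskip

\rem In a flag complex (V) says that the parents of a vertex span a simplex, so Definition~\ref{ws} agrees with \cite[Definitions 3.2 and 3.3]{Osa}. If infinite cliques are present, the word ``simplex'' in this statement and in the next one means the full subcomplex on a clique.
\medskip

The following proposition is known; cf.\ \cite[Section 3]{Osa}, \cite[Theorem 3.1]{CO} and, for infinite dimension, \cite[Section 4]{GP}. We include the usual argument for completeness. It is needed only for the contractibility assertion of Theorem A.

\begin{prop}[Simple descent and contractibility]\label{contr}
Let $X$ be weakly systolic, with a base vertex $v$. If all vertices of a simplex $\sigma$ have the same positive height, then their common parents span a nonempty simplex $\pi(\sigma)$. Moreover, $X$ is contractible.
\end{prop}

\begin{proof}
By (V) it suffices to find one common parent. We use induction on $\dim\sigma$, the case of a vertex being clear. Let $y$ be a vertex of $\sigma$, let $\tau$ be the opposite face, and let $z$ be a common parent of the vertices of $\tau$. If $z$ is adjacent to $y$, we are done. Otherwise take a vertex $w\in\tau$ and, by (E), a common parent $z'$ of $w$ and $y$. By (V), $z'$ is adjacent to $z$. With respect to the base vertex $z$, both $z'$ and all vertices of $\tau$ are parents of $y$. By (V) at this base vertex, $z'$ is adjacent to all vertices of $\tau$, so it is the required common parent.

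Let $B_n$ be the full subcomplex on the vertices of height at most $n$. For $n\geqslant 1$, let $B_n^l$ consist of the simplices of $B_n$ with at most $l$ vertices of height $n$, so that $B_n^0=B_{n-1}$. We obtain $B_n^l$ from $B_n^{l-1}$ by attaching the join $\sigma*\pi(\sigma)$ along $\partial\sigma*\pi(\sigma)$, for each simplex $\sigma$ with $l$ vertices, all of height $n$. Both joins are contractible, so $B_n^l$ deformation retracts to $B_n^{l-1}$. By compactness, a map from a sphere to $B_n$ lands in some $B_n^l$, and hence is homotopic into $B_{n-1}$. Every map from a sphere to $X$ lands in some $B_n$, so it is homotopic into $B_0=\{v\}$. By Whitehead's theorem $X$ is contractible.
\end{proof}

\section{Local to global}

For $k\geqslant 4$, a \emph{$k$--wheel} $(x_0;x_1,\ldots,x_k)$ is a full subcomplex that is the cone with apex $x_0$ over a $k$--cycle $(x_1,\ldots,x_k)$. A \emph{pendant triangle} of the wheel is a triangle formed by an edge of this cycle and a vertex outside the wheel.

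\begin{de}[$SD_2^{\ast}$ property, {\cite[Definition 4.2]{Osa}}]
A complex $X$ has the \emph{$SD_2^{\ast}$ property} if it is flag and
\begin{itemize}
\item[(a)] it has no $4$--wheels;
\item[(b)] for each $5$--wheel with a pendant triangle, some vertex of $X$ is near all seven of their vertices.
\end{itemize}
\end{de}

We recognize wheels in a flag complex as follows. Let $k\geqslant 4$, let $x_1,\ldots,x_k$ be vertices near $x_0$, and let cyclically consecutive ones be near each other. Then
\begin{equation}\label{wheel}
\begin{gathered}
\text{either two non-consecutive vertices among $x_1,\ldots,x_k$ are near,}\\
\text{or $(x_0;x_1,\ldots,x_k)$ is a $k$--wheel.}
\end{gathered}
\end{equation}
Indeed, if $x_i=x_{i+1}$ or $x_i=x_0$, then $x_i$ is near $x_{i+2}$. So if the first alternative fails, all the vertices are distinct and have exactly the adjacencies of a wheel.

\begin{de}[Taut discs]
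A disc $D$ with a base vertex $v\in\partial D$ is \emph{taut} if
\begin{itemize}
\item[(T1)] every interior vertex has degree at least $5$;
\item[(T2)] there are no triangles $\la c,p,q\ra$, $\la p,q,t\ra$ such that $c$ is an interior vertex of degree $5$ and $h(t)=h(c)-2$.
\end{itemize}
Here, and whenever we speak of a disc, heights are measured in the disc.
\end{de}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\foreach \s in {0,5.5}{
  \begin{scope}[xshift=\s cm]
  \draw (0,0)--(-0.7,1)--(-1.3,2)--(0,3)--(1.3,2)--(0.7,1)--cycle;
  \draw (-0.7,1)--(0,2)--(0.7,1);
  \draw (-1.3,2)--(1.3,2);
  \draw (0,2)--(0,3);
  \foreach \x/\y in {0/0,-0.7/1,0.7/1,-1.3/2,1.3/2,0/2,0/3}{\fill (\x,\y) circle (2pt);}
  \node[below] at (0,0) {$t$};
  \node[left] at (-0.7,1) {$p$};
  \node[right] at (0.7,1) {$q$};
  \node[above right] at (0,2) {$c$};
  \end{scope}}
\draw[very thick] (-0.7,1)--(0.7,1);
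\draw[very thick] (5.5,0)--(5.5,2);
\draw[->] (2.2,1.5)--(3.3,1.5);
\end{tikzpicture}
\caption{The configuration excluded by (T2), and the flip.}
\label{flip}
\end{figure}

\begin{lem}[Taut diagrams exist]\label{exist}
Let $X$ have the $SD_2^{\ast}$ property. Let $\gamma\colon C\to X$ be a null-homotopic loop and $v$ a vertex of $C$. Then $\gamma$ has a diagram $\varphi\colon D\to X$ with $(D,v)$ taut.
\end{lem}

\begin{proof}
Among the diagrams for $\gamma$ with the fewest vertices, choose one minimizing the sum $\sum_u h(u)$ over all vertices $u$ of $D$.
\smallskip

\noindent\emph{Condition} (T1). No $3$--cycle of $D$ encloses a vertex: since $X$ is flag, we could replace the subdisc it bounds by one triangle. Hence the link of an interior vertex $c$ is a cycle of length $k\geqslant 4$. This cycle has no diagonal in $D$, because a diagonal would form with $c$ a $3$--cycle enclosing a vertex of the link. So replacing the star of $c$ by any triangulation of the $k$--gon by diagonals gives a disc with fewer vertices.

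Let $k\leqslant 5$, and suppose that two non-consecutive vertices of the link have near images. Draw the diagonal between them. If $k=5$, a quadrilateral remains. Its image consists of vertices near $\varphi(c)$, so by \eqref{wheel} and (a) it also has a diagonal whose ends have near images; draw that one too. In both cases we get a diagram for $\gamma$ without the vertex $c$, a contradiction. Thus, by \eqref{wheel}, $\varphi$ maps the star of $c$ isomorphically onto a $k$--wheel, and $k=5$ by (a).
\smallskip

\noindent\emph{Condition} (T2). Suppose that $c,p,q,t$ violate it. We have just seen that the star of $c$ maps onto a $5$--wheel. There is a vertex $z\in X$ near $\varphi(t)$ and near all vertices of this wheel: if $\varphi(t)$ lies in the wheel take $z=\varphi(c)$, and otherwise use (b). The vertices $c$ and $t$ are not adjacent in $D$, as their heights differ by two. Replace the edge $pq$ by $ct$, as in Figure~\ref{flip}, and redefine $\varphi(c)$ to be $z$. This is a diagram for $\gamma$ with the same vertices.

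Since $h(p)=h(q)=h(c)-1$, no geodesic from $v$ used the edge $pq$. Hence no height has increased, while the height of $c$ has decreased. This contradicts the choice of the diagram.
\end{proof}

\begin{lem}[Maximum principle]\label{max}
A taut disc satisfies {\rm(V)} and {\rm(E)} at its base vertex.
\end{lem}

\begin{proof}
Suppose not, and let $(D,v)$ be a taut disc with a defect that has as few triangles as possible.
\medskip

\noindent{\bf Claim 1.} For every defect $\delta$, the cycle $\partial D$ consists of $\delta$ and two geodesics from $v$ to the ends of $\delta$.
\smallskip

\noindent{\bf Proof of Claim 1.} Choose geodesics from the two ends of $\delta$ to $v$, and cut them at their highest common vertex $w$. Together with $\delta$ they form an embedded cycle, which bounds a subdisc $\Delta$. Each vertex $u'\in\partial\Delta$ is joined to $w$ in $\partial\Delta$ by a path of length $h(u')-h(w)$. As $v$ is not interior to $\Delta$, a geodesic from $v$ to a vertex $u\in\Delta$ meets $\partial\Delta$, and after its last visit to $\partial\Delta$ it stays in $\Delta$. This gives $d_\Delta(w,u)\leqslant h(u)-h(w)$, and the reverse inequality is the triangle inequality.

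So heights in $(\Delta,w)$ differ from those in $(D,v)$ by a constant. Therefore $(\Delta,w)$ is taut and $\delta$ is a defect in it. By minimality $\Delta=D$, and then $w=v$, the lowest vertex.
\medskip

\noindent{\bf Claim 2.} Every interior vertex $c$ has a child. If it has only one, then it has degree $5$ and two parents.
\smallskip

\noindent{\bf Proof of Claim 2.} By Claim 1, no defect contains $c$. So in the link of $c$, which is a cycle of length at least $5$, any two parents of $c$ are consecutive, and each sibling of $c$ is next to a parent. Hence the parents form a vertex or an edge of this cycle, and only the two vertices flanking it can be siblings. With at most two parents and two siblings, the claim follows from (T1).
\medskip

By Claim 2, the function $h$ attains its maximum only on $\partial D$.

Suppose that an edge $ab$ is a defect. By Claim 1, $a$ and $b$ are then higher than all other vertices of $D$. So the third vertex of a triangle containing $ab$ is their common parent, a contradiction. Thus $D$ satisfies (E).

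Hence there is a defect of the form $(a,x,b)$. By Claim 1, $x$ is the only highest vertex of $D$, and $a,b$ are the only vertices of $\partial D$ of height $h(x)-1$. Let $\la a,x,c\ra$ be a triangle of $D$. Then $h(c)=h(x)-1$, and $c\neq b$ because $(a,x,b)$ is a defect. So $c$ is interior, and $x$ is its only child. By Claim 2, $c$ has degree $5$ and two parents $p,q$. They span a triangle with $c$, since no defect contains $c$. By (E) there is a triangle $\la p,q,t\ra$ with $h(t)=h(c)-2$. This contradicts (T2).
\end{proof}

Lemmas~\ref{exist} and~\ref{max} prove Theorem B. It remains to lift the discs to the universal cover.

\begin{tw}[Cartan--Hadamard theorem]\label{logl}
If a connected complex $X$ has the $SD_2^{\ast}$ property, then its universal cover $\wt X$ is weakly systolic and contractible.
\end{tw}

\begin{proof}
Pairwise adjacent vertices $y_0,\ldots,y_k$ of $\wt X$ project to the vertices of a simplex of $X$. By uniqueness of lifts of edges, the lift of this simplex at $y_0$ contains every $y_i$. So $\wt X$ is flag.

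Fix a base vertex $\wt v\in\wt X$ and a cap $\delta$ with ends $a,b$. Together with geodesics from $\wt v$ to $a$ and to $b$, it forms a loop based at $\wt v$, not necessarily embedded. The projection of this loop to $X$ is null-homotopic, so by Theorem B it has a diagram whose disc $(D,v)$ satisfies (V) and (E). As $D$ is simply connected, the diagram lifts to a diagram $\wt\varphi\colon D\to\wt X$ for the original loop, with $\wt\varphi(v)=\wt v$.

Being simplicial, $\wt\varphi$ does not increase heights. It preserves them on $\partial D$, since each vertex of $\partial D$ is joined to $v$ in $\partial D$ by a path that maps to a geodesic. So the arc of $\partial D$ corresponding to $\delta$ is a cap in $D$, and it lies in a triangle given by (V) or (E).

If $\delta=(a,x,b)$, this triangle maps onto $\la a,x,b\ra$. If $\delta=ab$, its third vertex maps to a vertex lower than $a$ and $b$ that spans a triangle with them. In neither case is $\delta$ a defect. Hence $\wt X$ is weakly systolic, and it is contractible by Proposition~\ref{contr}.
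\end{proof}

\rem By Proposition~\ref{contr}, $\wt X$ also has the simple descent property $SD_n(v)$ of \cite[Definition 3.1]{Osa}, which concerns simplices of all dimensions, for every $n$ and every vertex $v$.

\begin{thebibliography}{CCHO20}

\bibitem[BP01]{BP}
O.~Baues and N.~Peyerimhoff, \emph{Curvature and geometry of tessellating plane graphs}, Discrete Comput. Geom. \textbf{25} (2001), 141--159.

\bibitem[BCC$^+$13]{BCC}
B.~Bre\v{s}ar, J.~Chalopin, V.~Chepoi, T.~Gologranc and D.~Osajda, \emph{Bucolic complexes}, Adv. Math. \textbf{243} (2013), 127--167.

\bibitem[CCG23]{CCG}
J.~Chalopin, V.~Chepoi and U.~Giocanti, \emph{Graphs with convex balls}, Geom. Dedicata \textbf{217} (2023); arXiv:2201.01599.

\bibitem[CCHO20]{CCHO}
J.~Chalopin, V.~Chepoi, H.~Hirai and D.~Osajda, \emph{Weakly modular graphs and nonpositive curvature}, Mem. Amer. Math. Soc. \textbf{268} (2020), no.~1309.

\bibitem[Che00]{Che}
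V.~Chepoi, \emph{Graphs of some CAT(0) complexes}, Adv. in Appl. Math. \textbf{24} (2000), 125--179.

\bibitem[CO15]{CO}
V.~Chepoi and D.~Osajda, \emph{Dismantlability of weakly systolic complexes and applications}, Trans. Amer. Math. Soc. \textbf{367} (2015), 1247--1272.

\bibitem[GP25]{GP}
K.~Goldman and P.~Przytycki, \emph{$7$-located locally $5$-large complexes are aspherical}, arXiv:2509.25674 (2025).

\bibitem[HL25]{HL}
N.~Hoda and I.-C.~Laz\u{a}r, \emph{$7$-location, weak systolicity, and isoperimetry}, Trans. London Math. Soc. \textbf{12} (2025), Paper No. e70016.

\bibitem[J\'S06]{JS}
T.~Januszkiewicz and J.~\'Swi\k{a}tkowski, \emph{Simplicial nonpositive curvature}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{104} (2006), 1--85.

\bibitem[Osa13]{Osa}
D.~Osajda, \emph{A combinatorial non-positive curvature I: weak systolicity}, arXiv:1305.4661 (2013).

\bibitem[Zee64]{Zee}
E.~C.~Zeeman, \emph{Relative simplicial approximation}, Proc. Cambridge Philos. Soc. \textbf{60} (1964), 39--43.

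\end{thebibliography}

\end{document}
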